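# Star-shapedness and connectivity of the space of solutions of a tree committee machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** A replica calculation has suggested that the solutions of an overparametrized tree committee machine form a star-shaped set. We determine rigorously when this is true. For ReLU and sign networks with $K$ hidden units there is an explicit critical constraint density, equal to $2/K$ for the sign and exponentially close to $2/K$ for the ReLU. Below it, one solution is linearly connected to all the others. Above it, as long as the Gardner entropy is finite, every weight vector is separated from almost all solutions by an extensive barrier. The proof does not assume replica symmetry. We also show that the infinite-width replica formula gives a strictly positive barrier for every non-affine activation and all margins. Finally, we prove that a weaker property survives in wide ReLU networks: below a density that does not depend on $K$, typical solutions are joined by a zero-error path made of two segments.

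## I. Introduction

The way in which the solutions of a learning problem are arranged in weight space affects both optimization and sampling. Independently trained networks are usually separated by a barrier along the straight line between them, yet they can be joined by simple curved or polygonal paths [1, 2]. One proposed explanation is that the solutions form a *star-shaped* set, in which a single center is linearly connected to all the others [3].

On the analytical side, this picture was first obtained with the replica method for the negative spherical perceptron [4]. Zambon, Malatesta, Tiana and Zecchina [5] extended the calculation to the infinitely wide tree committee machine. They computed the Replica Symmetric (RS) training error along the geodesic between two solutions, and concluded that at small constraint density the solutions of large margin are the centers of a star. They left open the underparametrized regime, where replica symmetry breaking must be taken into account.

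Rigorous connectivity results have mostly been obtained for wide fully connected networks, in which hidden units can be dropped, merged or exchanged [6–9]. The closest to ours is that of Lin, Li and Wu [10], who show that finitely many typical minima of a teacher-student ReLU network have a common center. They work with the population loss, whose minima can be listed explicitly. These arguments do not cover a tree network with a fixed second layer that stores a number of random patterns proportional to its number of weights.

Here we compute the exact density at which the tree committee machine stops being star-shaped. This proves the picture of Ref. [5] below the threshold, for all solutions and at finite width. It also corrects that picture, because the threshold vanishes as the width grows. We then prove a connectivity theorem that is uniform in the width.

Section II introduces the model and the methods. Section III states the results, and Section IV discusses their scope. The proofs are in the appendices.

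## II. The model and the methods for connecting solutions

### A. The model and main definitions

The network has an even number $K$ of hidden units, each with its own $n=N/K$ inputs and weights $w_l\in\mathbb R^n$. The second layer is fixed to $c_l=+1$ for $l\le K/2$ and $c_l=-1$ otherwise. The dataset consists of $P=\lfloor\alpha N\rfloor$ independent standard Gaussian inputs $x^\mu$, with independent uniform labels $y^\mu=\pm1$. We write

$$
h^\mu_l(w)=\frac{w_l\cdot x_l^\mu}{\sqrt n},\qquad \theta^\mu=y^\mu c,\qquad F_\theta(h)=\frac1{\sqrt K}\sum_{l=1}^K\theta_l\,\varphi(h_l).
$$

The set of solutions is

$$
\mathcal S=\{w:\ F_{\theta^\mu}(h^\mu(w))>0\ \text{ for all }\mu\}. \tag{1}
$$

The training error $\epsilon(w)$ is the fraction of patterns for which this strict inequality fails. We take $N\to\infty$ at fixed $K$ and $\alpha$, and "with high probability" refers to the dataset in this limit.

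Let $\mathrm{Vol}$ be the uniform probability measure on the product of the spheres $|w_l|^2=n$. The norms of the hidden units are thus equal, as in the ansatz of Ref. [5]. The Gardner volume is $Z=\mathrm{Vol}(\mathcal S)$, and a *typical* solution is a sample of $G=\mathrm{Vol}(\,\cdot\,|\,\mathcal S)$. Replacing $0$ by a margin $\kappa\ge0$ in (1) defines $Z_\kappa$ and $G_\kappa$.

We say that the entropy is finite when $Z\ge e^{-LN}$ for a constant $L$. In Gardner's approach this condition characterizes the SAT phase [11]. For the wide ReLU network, that phase is predicted to extend up to $\alpha_c\simeq2.65$ [12].

For $|w|^2=|v|^2=N$, the geodesic from $v$ to $w$ is

$$
\widetilde w_\gamma(w,v)=\frac{\gamma w+(1-\gamma)v}{c_\gamma},\qquad c_\gamma=\frac{|\gamma w+(1-\gamma)v|}{\sqrt N},\qquad \gamma\in[0,1].
$$

We say that $v$ *sees* $w$ if this path lies in $\mathcal S$. The solution space is *star-shaped* if some solution sees every solution on the sphere $|w|^2=N$. For the ReLU and sign activations $\mathcal S$ is a cone, so geodesics can be replaced by straight segments.

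### B. The cone of safe directions

Fix $\theta=\pm c$, and let $I_\pm=\{l:\theta_l=\pm1\}$. The central object is the following convex cone in the space $\mathbb R^K$ of preactivations:

$$
C_\theta=\begin{cases}\Big\{g:\ \min_{l\in I_+}g_l\ \ge\ \sum_{l\in I_-}\max(g_l,0)\Big\}&\text{for the ReLU},\\[6pt] \{g:\ \theta_lg_l\ge0\ \text{ for all }l\}&\text{for the sign}.\end{cases} \tag{2}
$$

These are exactly the displacements that can never turn a correct output into a wrong one (Lemma 1). For a standard Gaussian vector $z\in\mathbb R^K$, define

$$
D=\mathbb E\,\mathrm{dist}^2(z,C_\theta),\qquad \alpha_\star(K)=1/D. \tag{3}
$$

### C. Methods of proof

Requiring $h^\mu(v)\in C_{\theta^\mu}$ for all $\mu$ is a convex problem. We locate its threshold with Gordon's inequality [13], applied to $K$ blocks at once. This follows the treatment of the perceptron in Ref. [14], and $D$ is a statistical dimension in the sense of Ref. [15].

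To show that a center must solve this convex problem, we remove a few patterns and control their cavity fields using only a bound on the entropy. This step uses a second-moment argument for random projections, in the spirit of Ref. [16].

For the connectivity theorem we add constraints one at a time, a scheme due to Talagrand [17] and developed in Ref. [18]. We need an estimate for a single constraint whose constants do not depend on $K$. We obtain it by combining a second-moment bound with concentration, a device that goes back to Frieze [19]. The passage from fixed weights to typical solutions is a volume comparison, as in Ref. [20].

## III. Results

We obtain three results.

- The solution space is star-shaped below $\alpha_\star(K)\simeq2/K$. Above this density it is not, whether or not replica symmetry is broken (Sec. III A).
- At infinite width, the RS barrier is positive for all margins (Sec. III B).
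- Below a density independent of $K$, typical solutions of the ReLU network are joined by two segments (Sec. III C).

### A. The star-shaped phase ends at $\alpha\simeq2/K$

**Theorem 1.** *Let $\varphi$ be the ReLU or the sign function.*

*(a) If $\alpha<\alpha_\star(K)$, the solution space is star-shaped with high probability.*

*(b) Let $\alpha>\alpha_\star(K)$, $L>0$ and $\gamma\in(0,1)$. There is a constant $b>0$ such that, in probability,*

$$
\mathbf 1\{Z\ge e^{-LN}\}\ \sup_{|v|^2=N}\ G\Big(w:\ \epsilon\big(\widetilde w_\gamma(w,v)\big)\le b\Big)\ \longrightarrow\ 0. \tag{4}
$$

*(c) If $\varphi$ is instead continuous, odd, bounded and strictly increasing, such as erf or tanh, the conclusion of (b) holds for $\alpha>4/K$.*

The supremum in (4) is taken after the dataset is drawn. It includes solutions of any margin, minimizers of any loss, and vectors whose hidden units have unequal norms. The largest fraction of solutions visible from one point therefore jumps from one to zero at $\alpha_\star$. Part (b) applies throughout the phase of finite entropy, including its underparametrized part.

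**Proposition 2.** *For the sign activation, $\alpha_\star=2/K$. For the ReLU,*

$$
\frac2K\le\alpha_\star\le\frac8{3K},\qquad \alpha_\star=\frac2K\Big(1+O(e^{-\mathrm{const}\cdot K})\Big).
$$

*For both activations and every $K\ge4$, one has $\alpha_\star<4/(K+2)$, and the entropy is finite with high probability for all $\alpha<4/(K+2)$.*

The transition thus lies strictly inside the SAT phase for every $K\ge4$. At the width $K=50$ simulated in Ref. [5], we have $\alpha_\star<0.054$. This is below the densities $0.1$ and $0.2$ used there to represent the overparametrized regime.

### B. The barrier does not vanish at infinite width

The conclusion of Ref. [5] rests on an RS expression $E(\gamma)$ for the training error between samples of $G_{\kappa_1}$ and $G_{\kappa_2}$, derived for $K\to\infty$. That expression was reported to vanish above a critical margin. In fact it stays positive, in agreement with Theorem 1.

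**Proposition 3.** *Let $\varphi$ have at most polynomial growth, and suppose that it is not almost everywhere equal to an affine function. Suppose that the RS overlaps $q_1,q_2$ of the two endpoints are smaller than their squared norm per weight $Q$. Then the expression of Ref. [5] satisfies $E(\gamma)>0$ for all $\gamma\in(0,1)$, whatever the margins.*

In a perceptron, the output preactivation along a segment is determined by its values at the two ends. With a non-linear hidden layer, it contains an additional Gaussian term of variance $\sigma^2>0$, whose tail always produces errors.

These errors can be too rare to appear in a plot. Take the ReLU with $Q=1$, $\gamma=1/2$ and zero overlaps, which corresponds to $\alpha\to0$. Appendix C gives

$$
0<E(1/2)\le H\big(2.6\,(\kappa_1+\kappa_2)\big), \tag{5}
$$

where $H$ is the standard Gaussian tail. The bound is already below $10^{-4}$ for $\kappa_1+\kappa_2=1.5$.

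### C. Typical solutions are joined by two segments

A wide network has no universal center, but a center can be chosen after the solutions have been sampled.

**Theorem 4.** *There are absolute constants $\alpha_0,\chi>0$ with the following property. Let $\varphi$ be the ReLU and let $K$ be any even number. Let $m\ge1$ and $\kappa\ge0$ satisfy $m\alpha(1+\kappa^2)\le\alpha_0$. Then, with high probability, $Z_\kappa\ge e^{-\chi N/m}$ and, for all $\kappa_1,\dots,\kappa_m\in[0,\kappa]$,*

$$
\big(G_{\kappa_1}\otimes\dots\otimes G_{\kappa_m}\big)\big(\text{some solution sees all of }w^1,\dots,w^m\big)\ \ge\ 1-e^{-\chi N}.
$$

The paths in this theorem misclassify no pattern at any point. Taking $m=2$ and $\kappa=0$ gives two consequences.

First, for $\alpha\le\alpha_0/2$, one connected component of $\mathcal S$ has $G$-mass at least $1-e^{-\chi N}$. Indeed, the probability that two samples lie in the same component is at most the mass of the largest component.

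Second, for $\alpha_\star(K)<\alpha\le\alpha_0/2$, the smallest number of geodesic segments joining two typical solutions is exactly two. A single segment is excluded by Theorem 1(b). As $K\to\infty$, this interval fills $(0,\alpha_0/2]$.

## IV. Discussion and conclusions

Star-shapedness and connectivity occur on different scales in the tree committee machine. A universal center exists up to $P\simeq2N/K$, the capacity of a single hidden unit. The reason is that a center must protect each pattern whichever units happen to decide it. Connectivity of typical solutions persists up to a number of patterns proportional to the total number $N$ of weights.

The results have some limits. The constant $b$ in Theorem 1 depends on $K$, and our statement at $K=\infty$ concerns the RS formula, whose validity we do not prove. Theorem 4 is restricted to the ReLU. Its constant $\alpha_0$ is not optimized and is many orders of magnitude below the densities used in simulations. We make no claim about the sublevel sets of the cross-entropy loss explored numerically in Ref. [5].

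It remains open at which density two segments cease to suffice, and whether the giant component persists up to the interpolation threshold.

## Appendix A: The convex problem

### 1. A single pattern

Let $A_\theta=\{h:F_\theta(h)>0\}$.

**Lemma 1.** *For the ReLU and the sign:*

*(i) $A_\theta+C_\theta\subset A_\theta$, and the interior of $C_\theta$ lies in $A_\theta$.*

*(ii) If $g\notin C_\theta$, there is an interior point $h$ of $A_\theta$ such that $h+g$ is an interior point of the complement of $A_\theta$.*

*Proof.* (i) For the sign, the first inclusion follows from monotonicity. For the ReLU, let $h\in A_\theta$ and $g\in C_\theta$. Some $j\in I_+$ has $h_j>0$, and $g_l\ge0$ on $I_+$. Adding $g$ therefore increases $\sum_{I_+}\varphi(h_l)$ by at least $g_j$. It increases $\sum_{I_-}\varphi(h_l)$ by at most $\sum_{I_-}\max(g_l,0)\le g_j$. Hence $h+g\in A_\theta$.

If $g$ is interior to $C_\theta$, choose $h\in A_\theta$ so small that $g-h\in C_\theta$. Then $g=h+(g-h)\in A_\theta$.

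(ii) For the ReLU, let $J=\{l\in I_-:g_l>0\}$ and choose $j\in I_+$ with $g_j<\sum_Jg_l$. Set $h_l=-|g_l|-1$ outside $J\cup\{j\}$, so that these units are inactive near both $h$ and $h+g$. There are two cases.

- If $J$ is empty, then $g_j<0$, and we take $h_j=|g_j|/2$. Then $F_\theta(h)>0$, while $F_\theta=0$ near $h+g$.
- Otherwise, take $a>|g_j|$ and $0<\eta<\sum_Jg_l-g_j$. Set $h_j=a+\eta$, and $h_l=a/|J|$ on $J$. Then $F_\theta(h)>0>F_\theta(h+g)$.

For the sign, choose $j$ with $\theta_jg_j<0$ and set $\theta_jh_j=|g_j|/2$. Set $\theta_lh_l=|g_l|+1$ on $K/2$ other units, and $\theta_lh_l=-|g_l|-1$ on the remaining $K/2-1$. Then $\sqrt KF_\theta$ equals $2$ near $h$ and $0$ near $h+g$. ∎

### 2. The threshold

For the activations of Theorem 1(c) we use the cone

$$
C_\theta=\{g:\ \theta_ig_i+\theta_jg_j\ge0\ \text{ for all }i\ne j\}. \tag{A1}
$$

**Lemma 2.** *Let $C_\theta$ be one of the cones (2) or (A1), and define $D$ by (3).*

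*(a) If $\alpha D<1$, then with high probability some $v$ has $h^\mu(v)$ in the interior of $C_{\theta^\mu}$ for all $\mu$.*

*(b) If $\alpha D>1$, there is $\delta>0$ such that, with high probability, every $v$ with $|v|^2=N$ has at least $\delta P$ patterns satisfying*

$$
\mathrm{dist}(h^\mu(v),C_{\theta^\mu})\ge\delta,\qquad |h^\mu(v)|\le1/\delta. \tag{A2}
$$

*Proof.* We use Gordon's inequality [13] in the following form. Let $\mathcal X(i,j)$ and $\mathcal Y(i,j)$ be continuous centered Gaussian processes on a product of compact sets. Suppose that the covariance of $\mathcal X$ between $(i,j)$ and $(i',j')$ is at least that of $\mathcal Y$, with equality when $i=i'$. Then $\min_i\max_j\mathcal X$ stochastically dominates $\min_i\max_j\mathcal Y$.

Let $X_l$ be the $P\times n$ matrix with rows $x^\mu_l$. With $u=v/\sqrt n$, the preactivations of unit $l$ form the vector $X_lu_l$. Let $\mathcal C=\prod_\mu C_{\theta^\mu}\subset\mathbb R^{P\times K}$, and let $\mathcal C^\circ$ be its polar cone. For an array $\lambda$ with columns $\lambda_l\in\mathbb R^P$, put

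$$
\mathcal X=\sum_l\big(\lambda_l\cdot X_lu_l+\zeta_l|u_l||\lambda_l|\big),\qquad \mathcal Y=\sum_l\big(|u_l|\,z_l\cdot\lambda_l+|\lambda_l|\,\xi_l\cdot u_l\big),
$$

where $\zeta_l\in\mathbb R$, $z_l\in\mathbb R^P$ and $\xi_l\in\mathbb R^n$ are independent standard Gaussians. The difference of the two covariances is

$$
\sum_l\big(|u_l||u_l'|-u_l\cdot u_l'\big)\big(|\lambda_l||\lambda_l'|-\lambda_l\cdot\lambda_l'\big)\ \ge0,
$$

and it vanishes if $u=u'$ or $\lambda=\lambda'$. Given the labels, Gordon's inequality thus applies with either variable as the minimizing one. For $|u|^2=K$ and $|\lambda|\le1$, the terms containing $\zeta$ are bounded by $\sqrt K\max_l|\zeta_l|$. For any $\eta>0$, this exceeds $\eta\sqrt n$ with probability exponentially small in $N$.

Let $\psi$ be the projection of the array $z$ on $\mathcal C^\circ$. By Moreau's decomposition, $z-\psi\in\mathcal C$ and $z^\mu\cdot\psi^\mu=|\psi^\mu|^2=\mathrm{dist}^2(z^\mu,C_{\theta^\mu})$. Since the labels are symmetric, the law of $(z^\mu_l,\psi^\mu_l)$ does not depend on $l$. Therefore

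$$
|\psi_l|^2/n\to\alpha D,\qquad z_l\cdot\psi_l/n\to\alpha D,\qquad|\xi_l|^2/n\to1. \tag{A3}
$$

These are sums of independent sub-exponential variables, so any fixed deviation has exponentially small probability.

(a) For $\lambda\in-\mathcal C^\circ$ with $|\lambda|=1$, we have $z\cdot\lambda\ge\psi\cdot\lambda$. By (A3) there is $\eta>0$ such that, with high probability and for all such $\lambda$,

$$
\max_{|u_1|=\dots=|u_K|=1}\mathcal Y\ \ge\ \sum_l|\lambda_l|\big(|\xi_l|-|\psi_l|\big)\ \ge\ 2\eta\sqrt n .
$$

By Gordon's inequality, with high probability no nonzero $\lambda\in-\mathcal C^\circ$ is orthogonal to the subspace $\{(X_lu_l)_l:u\in\mathbb R^N\}$. By the separation theorem, this subspace meets the interior of $\mathcal C$.

(b) The distance of an array $h$ from $\mathcal C$ is the maximum of $\lambda\cdot h$ over $\lambda\in\mathcal C^\circ$ with $|\lambda|\le1$. Choose $\lambda=\psi/|\psi|$, and note that $\sum_l|u_l|\ge\sqrt K$. Uniformly in $|u|^2=K$,

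$$
\max_\lambda\mathcal Y\ \ge\ \sum_l|u_l|\,\frac{z_l\cdot\psi_l-|\psi_l||\xi_l|}{|\psi|}\ \ge\ \big(\sqrt{\alpha D}-1-o(1)\big)\sqrt n .
$$

Apply this at a density $\alpha'\in(1/D,\alpha)$. We obtain $\eta,a>0$ such that, for any fixed set of $\lfloor\alpha'N\rfloor$ patterns, with probability at least $1-e^{-aN}$,

$$
\min_{|v|^2=N}\sum_\mu\mathrm{dist}^2(h^\mu(v),C_{\theta^\mu})\ge\eta^2n. \tag{A4}
$$

Choose $\delta'>0$ so small that $(1-\delta')\alpha>\alpha'$, that $\delta'^2P<\eta^2n$, and that there are at most $e^{aN/2}$ sets of at most $\delta'P$ patterns. By a union bound, with high probability (A4) holds for the complement of every such set. Every $v$ then has more than $\delta'P$ patterns at distance at least $\delta'$. Otherwise, deleting those patterns would contradict (A4).

Finally, $\sum_\mu|h^\mu(v)|^2\le K\max_l\|X_l\|^2=O(N)$ with high probability. For small $\delta\le\delta'/2$, at most $\delta'P/2$ patterns therefore have $|h^\mu(v)|>1/\delta$. ∎

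**Proof of Theorem 1(a).** Take $v$ from Lemma 2(a) and rescale it to $|v|^2=N$. By Lemma 1(i), $v$ is a solution, and so is $\gamma w+(1-\gamma)v$ for every $w\in\mathcal S$ and $\gamma\in(0,1]$. ∎

### 3. Proof of Proposition 2

The orthant $\{\theta_lg_l\ge0\}$ has $D=K/2$, which settles the sign activation. The ReLU cone contains this orthant, so it has $D\le K/2$.

Pair each unit of $I_+$ with one of $I_-$. The ReLU cone lies in the product of $K/2$ planar cones $\{g_1\ge\max(g_2,0)\}$, and the inclusion is strict for $K\ge4$. Each planar cone has opening $3\pi/4$, so its mean squared distance from a Gaussian point is

$$
\frac2{2\pi}\Big(\frac\pi4+2\int_0^{\pi/2}\sin^2t\,dt\Big)=\frac34 .
$$

Thus $D\ge3K/8$, with strict inequality for $K\ge4$. For such $K$ this gives $\alpha_\star<8/(3K)\le4/(K+2)$.

For the asymptotics, let $\psi$ be $z$ minus its projection on the orthant. Explicitly, $\psi_l=\min(z_l,0)$ on $I_+$ and $\psi_l=\max(z_l,0)$ on $I_-$. If $\sum_{I_+}|\psi_l|\ge\max_{I_-}\psi_l$, then (2) implies $\psi\cdot g\le0$ for all $g\in C_\theta$. In that case the projections of $z$ on the orthant and on $C_\theta$ coincide. By a union bound and Markov's inequality, the condition fails with probability at most

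$$
\frac K2\,e^{1/2}\big(\mathbb E\,e^{\min(z_1,0)}\big)^{K/2},
$$

which is exponentially small in $K$. By Cauchy–Schwarz, so is $K/2-D$.

For the entropy, choose for each pattern one unit of $I_+$ uniformly at random. Require $\theta_l^\mu h^\mu_l>0$ for that unit and for all units of $I_-$. This implies (1) for both activations. Each unit now has to solve a zero-margin spherical perceptron problem with $\alpha(K+2)/2+o(1)$ patterns per weight. Below two patterns per weight, the volume of such a problem is at least $e^{-O(n)}$ with high probability [17, 21]. The product of the $K$ volumes is a lower bound for $Z$. ∎

## Appendix B: The barrier above the threshold

### 1. Cavity fields at finite entropy

Fix $\delta,L>0$. For $\theta=\pm c$, let $\mathcal O_\theta$ be a finite nonempty family of balls contained in $A_\theta$. Given a set $I$ of $k$ patterns, an *assignment* is a subset $I'\subset I$ with $|I'|\ge\delta k/2$, together with a ball $O^\mu\in\mathcal O_{\theta^\mu}$ for each $\mu\in I'$. Define

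$$
\Gamma_I=\max_{\text{assignments}}G\Big(w:\ \#\{\mu\in I':h^\mu(w)\in O^\mu\}\le2bk\Big).
$$

**Lemma 3.** *There is $b>0$, independent of $k$, such that*

$$
\lim_{k\to\infty}\limsup_{N\to\infty}\ \mathbb E\big[\mathbf 1\{Z\ge e^{-LN}\}\,\Gamma_I\big]=0 .
$$

*Proof.* Condition on the labels and on the inputs outside $I$. Let $\nu$ be $\mathrm{Vol}$ conditioned on the constraints outside $I$. Removing constraints increases the volume, so we may assume $\nu\le e^{LN}\mathrm{Vol}$.

*Splitting the weights.* The matrix $n^{-1}\int w_lw_l^{\mathsf T}d\nu$ has trace one. Its eigenvectors with eigenvalue above $n^{-1/2}$ therefore span a space of dimension at most $\sqrt n$. Decompose $w_l=w_l^\parallel+w_l^\perp$ along this space and its orthogonal complement, and do the same for $x^\mu_l$. Summing the squares of the remaining eigenvalues gives

$$
\iint\big(w_l^\perp\cdot w_l'^{\perp}/n\big)^2\,d\nu(w)\,d\nu(w')\le n^{-1/2}. \tag{B1}
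$$

Let $r_l=|w_l^\perp|/\sqrt n\le1$. For the projection on any fixed subspace of dimension at least $n/2$, Lemma 2.2 of Ref. [22] gives

$$
\mathrm{Vol}(r_l\le\rho)\le(2e\rho^2)^{n/4}. \tag{B2}
$$

Choose $\rho$ so that the right side equals $e^{-(L+1)N}$, and call $w$ *regular* if $r_l>\rho$ for all $l$. The irregular weights have $\nu$-mass at most $Ke^{-N}$.

*Gaussian approximation.* Condition also on the parallel components of the inputs in $I$. For fixed $w$, the array $\mathbf h(w)=(h^\mu(w))_{\mu\in I}$ then has a product Gaussian law $\mathcal N_w$, with means $\bar h^\mu_l=w_l^\parallel\cdot x_l^\mu/\sqrt n$ and variances $r_l^2$. Write $\mathcal N=\int\mathcal N_w\,d\nu$.

For regular $w$ and $w'$, the pairs $(h^\mu_l(w),h^\mu_l(w'))$ are independent, with correlations $w_l^\perp\cdot w_l'^\perp/(nr_lr_l')$. Expanding in Hermite polynomials shows that the covariance of two indicator functions of $\mathbf h(w)$ and $\mathbf h(w')$ is at most the largest of these correlations in absolute value. By (B1), for every Borel set $T$,

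$$
\mathbb E\big(\nu(\mathbf h\in T)-\mathcal N(T)\big)^2\le K\rho^{-2}n^{-1/4}+2Ke^{-N}. \tag{B3}
$$

*Control of the means.* For regular $w$, the factor $\mu$ of $\mathcal N_w$ has density at least $(2\pi)^{-K/2}e^{-(|h|^2+|\bar h^\mu|^2)/\rho^2}$. It thus gives each ball of our families a mass at least $e^{-a(1+|\bar h^\mu|^2)}$, with $a$ independent of $k$ and $N$.

Let $\Lambda(w)=k^{-1}\sum_{\mu\in I}|\bar h^\mu|^2$. For fixed $w$, the $\bar h_l^\mu$ are independent centered Gaussians of variance at most one. Hence

$$
\mathbb E\,\nu(\Lambda>u)\le\big(2^{K/2}e^{-u/4}\big)^k .
$$

Choose $u_0$ so that the bracket equals $e^{-1}$, and put $a_0=a(1+u_0)$. Choose $u_1$ so that it equals $e^{-a_0-2}$. By Markov's inequality, outside an event of probability $5e^{-k}$,

$$
\nu(\Lambda>u_0)\le\tfrac14,\qquad\nu(\Lambda>u_1)\le e^{-(a_0+1)k}.
$$

With $\mathbf A=\prod_{\mu\in I}A_{\theta^\mu}$, the first bound gives $\mathcal N(\mathbf A)\ge\frac12e^{-a_0k}$ for large $N$.

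*Counting the hits.* Put $p=e^{-a(1+4u_1/\delta)}$ and $b=p\delta/16$. Fix an assignment, and let $T\subset\mathbf A$ be the set on which at most $2bk$ of its balls are hit.

If $w$ is regular and $\Lambda(w)\le u_1$, at least $\delta k/4$ patterns of $I'$ have $|\bar h^\mu|^2\le4u_1/\delta$. Under the product measure $\mathcal N_w(\,\cdot\,|\mathbf A)$, each of them hits its ball with probability at least $p$. The mean number of hits is thus at least $4bk$, and Chernoff's bound gives $\mathcal N_w(T)\le e^{-bk/2}\mathcal N_w(\mathbf A)$. Integrating over $w$,

$$
\mathcal N(T)/\mathcal N(\mathbf A)\le e^{-bk/2}+2e^{-k}+o(1).
$$

Now $G(\mathbf h\in T)=\nu(\mathbf h\in T)/\nu(\mathbf h\in\mathbf A)$, and at fixed $k$ there are finitely many assignments. By (B3), the limit superior in the lemma is at most $e^{-bk/2}+7e^{-k}$. ∎

### 2. Proof of Theorem 1(b)

Take $\delta$ from Lemma 2(b), and let $t=(1-\gamma)/\gamma$. The vectors $g\in\mathbb R^K$ that satisfy the two bounds in (A2) form a compact set.

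For each such $g$, Lemma 1(ii) applied to $tg$ gives a ball $O\subset A_\theta$ such that $O+tg'$ misses $A_\theta$ for all $g'$ near $g$. By compactness, a finite family $\mathcal O_\theta$ of these balls suffices. We apply Lemma 3 to these families.

Consider a dataset for which $Z\ge e^{-LN}$ and the conclusion of Lemma 2(b) holds. Given $v$, let $B_v$ be the set of patterns satisfying (A2). Each $\mu\in B_v$ has a ball $O^\mu\in\mathcal O_{\theta^\mu}$ such that

$$
h^\mu(w)\in O^\mu\quad\Longrightarrow\quad\widetilde w_\gamma(w,v)\text{ misclassifies pattern }\mu. \tag{B4}
$$

Let $I$ be a uniformly random set of $k$ patterns. If $\epsilon(\widetilde w_\gamma)\le b$, then with probability at least $1/2$ the set $I$ contains at most $2bk$ misclassified patterns. By Chebyshev's inequality, $|I\cap B_v|<\delta k/2$ has probability at most $4/(\delta k)$. Using the assignment $I'=I\cap B_v$, we get

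$$
G\big(\epsilon(\widetilde w_\gamma(w,v))\le b\big)\le\frac8{\delta k}+2\,\mathbb E_I\Gamma_I .
$$

The right side does not depend on $v$. Average over the dataset, let $N\to\infty$, and then let $k\to\infty$. Lemma 3 gives (4). ∎

### 3. Proof of Theorem 1(c)

The cone (A1) lies in a product of $K/2$ half-planes. Hence $D\ge K/4$, and Lemma 2(b) applies for $\alpha>4/K$. It remains to establish (B4), taking the normalization of the geodesic into account.

If $c_\gamma<\eta$, the component of $w_1$ orthogonal to $v_1$ has norm below $\eta\sqrt N/\gamma$. By (B2), for small $\eta$ such weights have $G$-mass at most $e^{-N}$, uniformly in $v$. We discard them. For the others, $\widetilde w_\gamma=a(w+tv)$ with $a\in[\gamma,\gamma/\eta]$.

Since $\varphi$ is odd, we may absorb the signs $\theta_l$ into the preactivations. If $g\notin C_\theta$, then after relabeling $g_1+g_2<0$. Set $h_1=h_2=-t(g_1+g_2)/4$. Set half of the other coordinates to $R$ and half to $-R$. Then $F(h)>0$, whereas as $R\to\infty$

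$$
\sqrt K\,F\big(a(h+tg)\big)\ \to\ \varphi\big(a(h_1+tg_1)\big)+\varphi\big(a(h_2+tg_2)\big)<0,
$$

uniformly for $a\in[\gamma,\gamma/\eta]$. Fix a large $R$. By continuity, both strict inequalities persist in a neighborhood of $(h,g)$. Compactness again yields finite families of balls satisfying (B4), and the rest of the proof is unchanged. ∎

## Appendix C: The replica symmetric barrier

We first recall the result of Appendix B of Ref. [5]. Let $(x_1,x_2)$ be centered Gaussians with variances $q_1,q_2$ and covariance $p$, the overlap between the endpoints. Let $\zeta_1,\zeta_2$ be independent standard Gaussians, and put

$$
h_r=x_r+\sqrt{Q-q_r}\,\zeta_r,\qquad\varphi_r=\varphi(h_r),\qquad\tilde\varphi=\varphi\Big(\frac{\gamma h_1+(1-\gamma)h_2}{c_\gamma}\Big).
$$

Write $\delta f=f-\mathbb E[f|x]$. The effective order parameters are $\Delta_r=\mathbb E(\delta\varphi_r)^2$, $\Xi=\mathbb E(\delta\tilde\varphi)^2$ and $\Omega_r=\mathbb E\,\delta\tilde\varphi\,\delta\varphi_r$. For the error-counting loss, the final formula of that appendix reads

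$$
E(\gamma)=\mathbb P(X+\sigma s<0),\qquad\sigma^2=\Xi-\frac{\Omega_1^2}{\Delta_1}-\frac{\Omega_2^2}{\Delta_2}+\sigma_1^2 .
$$

Here $X$ is a finite random variable whose law depends on the margins, and $s$ is an independent standard Gaussian. The term $\sigma_1^2\ge0$, written $T\det H/\det\Psi$ there, is the residual variance in the linear regression of $\mathbb E[\tilde\varphi|x]$ on the two variables $\mathbb E[\varphi_r|x]$.

**Proof of Proposition 3.** The variables $\delta\varphi_1$ and $\delta\varphi_2$ are orthogonal, so

$$
\sigma^2-\sigma_1^2=\mathbb E\Big(\delta\tilde\varphi-\frac{\Omega_1}{\Delta_1}\delta\varphi_1-\frac{\Omega_2}{\Delta_2}\delta\varphi_2\Big)^2 .
$$

At fixed $x$ we have $\tilde\varphi=\varphi(a_0+a_1\zeta_1+a_2\zeta_2)$ with $a_1,a_2>0$. If the expectation above vanished, then for almost every $x$ this would equal, almost everywhere, a function of $\zeta_1$ plus a function of $\zeta_2$. Taking the mixed derivative in the sense of distributions would give $\varphi''=0$, contrary to the hypothesis. Hence $\sigma>0$, and $E(\gamma)=\mathbb E\,H(X/\sigma)>0$. ∎

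To obtain (5), recall that the ReLUs of two standard Gaussians with correlation $\rho$ have covariance

$$
k(\rho)=\frac{\sqrt{1-\rho^2}+\rho(\pi-\arccos\rho)-1}{2\pi}.
$$

At zero overlaps and $\gamma=1/2$, we have $\sigma_1=0$, $\Xi=\Delta_r=k(1)$ and $\Omega_r=k(1/\sqrt2)$. This gives $\Omega_r/\Delta_r\simeq0.641$ and $\sigma\simeq0.246$. The variable $X$ is $\Omega_r/\Delta_r$ times the sum of the two endpoint stabilities, which exceeds $\kappa_1+\kappa_2$.

## Appendix D: Construction of a common center

Here $\varphi$ is the ReLU, and $z$ is a standard Gaussian vector of $\mathbb R^K$. The function $F_\theta$ is 1-Lipschitz and positively homogeneous. We fix

$$
q_0=2^{-13},\qquad\lambda_0=q_0/2,\qquad t_0=q_0^2/6 .
$$

### 1. Adding constraints uniformly in the width

**Lemma 4.** *Let $M_1,\dots,M_P$ be 1-Lipschitz functions on $\mathbb R^K$. Suppose that there are sign vectors $\theta^\mu$ and numbers $R_\mu\ge0$ with*

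$$
\mathbb E\,M_\mu\big(z+\beta\theta^\mu/\sqrt K\big)\ge\beta/16-R_\mu\qquad\text{for all }\beta\ge0. \tag{D1}
$$

*Let $x^\mu_l\in\mathbb R^d$ be independent standard Gaussians, and put $N'=Kd$. Let $W$ be the normalized volume of the $u\in(S^{d-1})^K$ such that $M_\mu\big((u_l\cdot x_l^\mu)_l\big)>0$ for all $\mu$. Then, for $0<t\le t_0$,*

$$
\mathbb P\big(W<e^{-tN'}\big)\le e^{-\lambda_0tN'}\prod_\mu10\,e^{R_\mu^2/8}.
$$

*Proof.* We first add a single constraint, and drop its index. Let $\nu$ be a fixed probability measure on $(S^{d-1})^K$ with density at most $e^{t_0N'}$. Write $M(u,x)=M((u_l\cdot x_l)_l)$, which is 1-Lipschitz in $x$. Take $\beta$ with $32(R+2)\le\beta\le\sqrt{t_0N'}$.

Consider the unit vector $\tau(u)=(\theta_lu_l/\sqrt K)_l$. Let $\mathbb Q$ be the law of $(u,x)$ obtained by drawing $u$ from $\nu$ and adding $\beta\tau(u)$ to a standard Gaussian vector. Its density with respect to $\nu\otimes\mathbb P$ is $e^{\beta\tau(u)\cdot x-\beta^2/2}$, whose second moment is $e^{\beta^2}$.

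Under $\mathbb Q$, the variable $M(u,x)$ is distributed as $M(z+\beta\theta/\sqrt K)$. Its variance is at most one by the Gaussian Poincaré inequality. By (D1) and Chebyshev's inequality, $\mathbb Q(M\ge\beta/32)\ge3/4$. Define

$$
U=\big\{x:\ \nu\big(u:M(u,x)\ge\beta/32\big)\ge e^{-\beta^2}/16\big\}.
$$

By Cauchy–Schwarz, $\mathbb Q(M\ge\beta/32,\ x\notin U)\le1/4$. Therefore $\mathbb Q(x\in U)\ge1/2$.

The density of the marginal law of $x$ under $\mathbb Q$ has second moment $\iint e^{\beta^2q}\,d\nu\,d\nu$, where $q=K^{-1}\sum_lu_l\cdot u_l'$. For independent uniform $u,u'$ one has $\mathbb Ee^{sq}\le e^{s^2/2N'}$, so $q>q_0$ has probability at most $e^{-q_0^2N'/2}$. The second moment is thus at most

$$
e^{q_0\beta^2}+e^{\beta^2+2t_0N'-q_0^2N'/2}\le2e^{q_0\beta^2}.
$$

A second application of Cauchy–Schwarz gives $\mathbb P(U)\ge e^{-q_0\beta^2}/8$.

We now use the Gaussian concentration inequality $\mathbb P(U)\,\mathbb P(\mathrm{dist}(x,U)\ge r)\le e^{-r^2/4}$ [23]. Take $r=\beta/32$, so that $r^2/4=2q_0\beta^2$. If $\mathrm{dist}(x,U)<r$, the Lipschitz property gives $\nu(M>0)\ge e^{-\beta^2}/16$. Hence

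$$
\mathbb P\big(\nu(M>0)<e^{-\beta^2}/16\big)\le8e^{-q_0\beta^2}. \tag{D2}
$$

Next we add the constraints in sequence. Let $W_\mu$ be the volume left after $\mu$ of them. Put $Y_\mu=\min\{\ln(W_{\mu-1}/W_\mu),\,t_0N'\}$ if $W_{\mu-1}\ge e^{-t_0N'}$, and $Y_\mu=0$ otherwise.

Given the earlier constraints, (D2) yields $\mathbb P(Y_\mu>s+\ln16)\le8e^{-2\lambda_0s}$ for all $s\ge s_0=1024(R_\mu+2)^2$. For $s>t_0N'$ this holds trivially. Integrating the tail, and using $\lambda_0s_0\le R_\mu^2/8+1/2$,

$$
\mathbb E\big[e^{\lambda_0Y_\mu}\,\big|\,x^1,\dots,x^{\mu-1}\big]\le16^{\lambda_0}\big(e^{\lambda_0s_0}+8\big)\le10\,e^{R_\mu^2/8}.
$$

If $W<e^{-tN'}$, then $\sum_\mu Y_\mu\ge tN'$. Indeed, up to the first step at which $W_\mu<e^{-tN'}$, either some $Y_\mu$ equals $t_0N'$ or the sum telescopes. Markov's inequality concludes the proof. ∎

### 2. The constraint imposed by one segment

For $h,g\in\mathbb R^K$, define

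$$
M_h(g)=\inf_{s\ge0}\big[F_\theta(g+sh)-F_\theta(sh)\big],\qquad R(h)=\mathbb E_z\sup_{s\ge0}\big|F_\theta(z+sh)-F_\theta(sh)\big| .
$$

The function $M_h$ is 1-Lipschitz. If $F_\theta(h)>0$ and $M_h(g)>0$, homogeneity shows that $F_\theta>0$ on the whole segment from $g$ to $h$. Call $h$ *active* if at least $K/8$ units of $I_+$ have $h_l>0$.

**Lemma 5.** *(i) If $h$ is active, $M_h$ satisfies (D1) with the constant $R(h)$.*

*(ii) If $h$ is standard Gaussian, it is active with probability at least $1-e^{-K/16}$, and $\mathbb E\,e^{R(h)^2/4}\le e^9$.*

*Proof.* (i) Adding $\beta\theta/\sqrt K$ to $z+sh$ decreases no term of $F_\theta$. Each $l\in I_+$ with $h_l>0$ and $z_l>0$ contributes a gain $\beta/K$, for every $s\ge0$. The mean number of such units is at least $K/16$.

(ii) The first claim is Hoeffding's inequality. For the second, consider the independent and identically distributed functions $f_l(s)=\varphi(z_l+sh_l)-\varphi(sh_l)$. Pair the units of $I_+$ with those of $I_-$. Exchanging the two members of a pair preserves the joint law. With independent uniform signs $\varepsilon_l$, this gives

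$$
\mathbb E\,R(h)\le\frac2{\sqrt K}\,\mathbb E\sup_s\Big|\sum_{l\le K/2}\varepsilon_lf_l(s)\Big| .
$$

Let $s_l=|z_l/h_l|$ if $z_lh_l<0$, and $s_l=\infty$ otherwise. Then

$$
f_l(s)=\int_0^1z_l\,\mathbf 1\{tz_l+sh_l>0\}\,dt=\varphi(z_l)-\int_0^1|z_l|\,\mathbf 1\{s_l<s/t\}\,dt .
$$

Given $z$ and $h$, order the units by increasing $s_l$. The sum $\sum_l\varepsilon_l|z_l|\mathbf 1\{s_l<s/t\}$ is then a partial sum of independent symmetric terms. Doob's $L^2$ inequality bounds the mean of its maximal absolute value by $2\sqrt{K/2}$. The mean of $|\sum_l\varepsilon_l\varphi(z_l)|$ is at most $\sqrt{K/4}$. Hence $\mathbb E\,R(h)\le1+2\sqrt2<4$.

Since $f_l(s)$ lies between $0$ and $z_l$, changing one coordinate of $h$ changes $R(h)$ by at most $K^{-1/2}$. The bounded differences inequality gives $\mathbb P(R>4+t)\le e^{-2t^2}$. Using $(4+t)^2/4\le8+t^2/2$, we obtain $\mathbb Ee^{R^2/4}\le\frac43e^8<e^9$. ∎

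### 3. Proof of Theorem 4

Set $\chi=\lambda_0t_0/8$ and $\alpha_0=\lambda_0\chi/3$.

*The volume of solutions.* We have $\mathbb E\,F_\theta(z+\beta\theta/\sqrt K)=\beta/2$. Apply Lemma 4 with $d=n$, $M_\mu=F_{\theta^\mu}-\kappa$, $R_\mu=\kappa$ and $t=\chi/m$. Since $\lambda_0t\ge3\alpha(1+\kappa^2)$,

$$
\mathbb P\big(Z_\kappa<e^{-\chi N/m}\big)\le(10e^{-3})^P\le2^{-P}. \tag{D3}
$$

*Exceptional patterns.* Fix $w^1,\dots,w^m$ in the support of $\mathrm{Vol}$, independently of the data. Each $h^\mu(w^a)$ is standard Gaussian. Let $B$ be the set of patterns for which some $h^\mu(w^a)$ is not active. Patterns belong to $B$ independently, each with probability at most $me^{-K/16}$. Chernoff's bound, together with $Ke^{-K/32}\le32/e$ and $128\,m\alpha\le1$, gives

$$
\mathbb P(|B|\ge n/4)\le\big(4e\,\alpha mKe^{-K/16}\big)^{n/4}\le e^{-N/128}.
$$

Condition on the labels, on all the $h^\mu(w^a)$, and on the inputs of the patterns in $B$. Suppose that $|B|<n/4$ and $n\ge4m$. For each $l$, choose a subspace $V_l\subset\mathbb R^n$ of dimension $d=\lceil n/2\rceil$ that is orthogonal to every $w_l^a$ and to every $x_l^\mu$ with $\mu\in B$. The projections of the remaining inputs on these subspaces are still independent standard Gaussians.

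*The other patterns.* For $\mu\notin B$, let $M_\mu=\min_aM_{h^\mu(w^a)}$. At a shifted Gaussian argument, each of the $m$ terms has variance at most one. The mean of their minimum is therefore at least the minimum of their means, less $\sqrt m$. By Lemma 5, condition (D1) holds with

$$
R_\mu=\sqrt m+\max_aR(h^\mu(w^a)),\qquad\text{and}\qquad\mathbb E\,10e^{R_\mu^2/8}\le10\,m\,e^{9+m/4}\le e^{12m}.
$$

Apply Lemma 4 in the subspaces $V_l$, with $t=t_0$ and $N'\ge N/2$. Extend the product in its bound to all patterns, which only increases it, and average over the independent variables $R_\mu$. Except with probability

$$
e^{-N/128}+e^{-4\chi N+12mP}\le2e^{-3\chi N}, \tag{D4}
$$

there is a vector $v^0$ with $v_l^0\in V_l$ and $M_\mu(h^\mu(v^0))>0$ for all $\mu\notin B$.

*Completing the center.* By construction, $h^\mu(v^0)=0$ for $\mu\in B$. For each unit, the inputs of these patterns are almost surely linearly independent. Hence some $v^1$ has $h^\mu(v^1)=\theta^\mu$ for all $\mu\in B$. Put $v=v^0+\eta v^1$, with $\eta>0$ small enough to preserve the strict inequalities outside $B$.

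Suppose that all the $w^a$ are solutions. For $\mu\notin B$, the inequality $M_\mu>0$ makes pattern $\mu$ correct on every segment from $v$ to $w^a$. For $\mu\in B$, we have $h^\mu(v)=\eta\theta^\mu\in A_{\theta^\mu}\cap C_{\theta^\mu}$, and Lemma 1(i) gives the same conclusion. After rescaling to $|v|^2=N$, the vector $v$ sees every $w^a$.

*Passing to typical solutions.* Let $\mathcal B$ be the set of $m$-tuples of solutions that no single solution sees. By (D4) and Fubini's theorem, $\mathbb E\,\mathrm{Vol}^{\otimes m}(\mathcal B)\le2e^{-3\chi N}$. By Markov's inequality, $\mathrm{Vol}^{\otimes m}(\mathcal B)\le e^{-2\chi N}$ with high probability. Combining this with (D3) and $Z_{\kappa_a}\ge Z_\kappa$,

$$
\big(G_{\kappa_1}\otimes\dots\otimes G_{\kappa_m}\big)(\mathcal B)\le Z_\kappa^{-m}e^{-2\chi N}\le e^{-\chi N}.\qquad∎
$$
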